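# MMS Allocations up to a Vanishing Fraction of One Good: A Sharp Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Under additive valuations, every agent can receive her maximin share (MMS) minus the value of one good, while exact MMS allocations may fail to exist. We determine when the loss can be reduced to a vanishing fraction of one good. With $n$ agents and $m$ goods, this is possible for all additive instances if and only if $m\le n^{1+o(1)}$. The positive result also holds for arbitrary $m$, provided that each share is worth at most $n^{o(1)}$ times the agent's best good. It implies the recent theorem that $(1-\varepsilon)$-MMS allocations exist for sufficiently many agents, and it covers a range that no multiplicative guarantee depending only on $n$ can reach. The negative result needs only two valuations and boundedly many kinds of goods. The main new tools are a flattening lemma for maximin shares and an averaging argument over identically ordered valuations.

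## 1 Introduction

We study how to divide $m$ indivisible goods among $n$ agents with additive valuations. A share-based fairness notion gives each agent a benchmark computed from her own valuation. The simplest benchmark is a $1/n$ fraction of her total value. Round robin meets it up to the value of one good, and a single contested good shows that a loss of this order can be unavoidable.

The maximin share of Budish [4] builds indivisibility into the benchmark. An agent divides the goods into $n$ bundles and is promised the value of the worst one. Even this promise cannot always be kept [16], but recent work shows that it comes close. Zhang [20] proved that exact MMS allocations exist whenever each agent uses two values. For general additive valuations, Lin, Liu, Tao, Wu, and Zhang [17] and Feige and Grinberg [10] proved that the best guaranteed fraction of the MMS tends to $1$ as $n$ grows. The relative loss is $O(\log\log n/\sqrt{\log n})$ [10] and can be $\Omega(1/\log n)$ [11].

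These results measure the loss against the whole share. Suppose that a share is worth $T$ times the agent's best good. Round robin then already has relative loss at most $1/T$. By the lower bound of [11], no ratio depending only on $n$ improves on round robin once $T$ exceeds a constant multiple of $\log n$. For larger instances, it has remained open whether the MMS can be approached more closely than the order of one good.

We therefore measure the loss in goods. Let $v_i^{\max}$ be agent $i$'s largest value for a single good. Let $\Delta(n,m)$ be the least number such that every additive instance with $n$ agents and at most $m$ goods has an allocation $A$ with
$$
v_i(A_i)\ge \mathrm{MMS}_i-\Delta(n,m)\,v_i^{\max}\qquad\text{for every }i.
$$
Round robin gives $\Delta(n,m)\le1$. We determine exactly when this quantity vanishes.

> **Main result.** For any sequence $m=m(n)$, we have $\Delta(n,m)\to0$ if and only if $m\le n^{1+o(1)}$.

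### 1.1 Technical Highlights

The multiplicative theorems round the large goods to a constant number of values. That step is unavailable here. A bundle with $T$ goods is sensitive to differences of order $1/T$, so exponentially many valuations in $T$ must be distinguished. Our proof can afford only polynomially many cases in $T$.

**Flattening at one scale.** We serve almost all agents from their own MMS partitions and leave a small remainder. We can control the positions of the remaining goods only up to certain windows in the common order. We prove that, at all but a constant number of scales, lowering every good in these windows to the worst value in its window barely changes an agent's MMS. If many scales mattered, exchanges at a large scale would free enough whole goods to pay for the smaller ones.

**Averaging instead of classifying.** Many agents can divide the remainder to their own satisfaction, but their divisions may all differ. We group them by coarse counts only. Within a group, the common order ensures that the *average* valuation also has a good division. Each part of that division is then acceptable to many members of the group, who trade places with the unserved agents.

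**Amplifying small differences.** In the lower bound, one bundle must collect about $s$ goods, each carrying a bonus of order $1/s$. This deprives about $s$ other bundles, each of which must then do the same. After a constant number of levels, the owner of the first bundle determines who can accept most of the others.

**Ideas from earlier work.** Prefix capacities and ordered requests appear in [20, 8, 9]. The distinction between instances with slack and instances with a common head is from [9, 10, 17]. Lemma 4 is the rounding method of [9], in the style of Karmarkar and Karp [14], with side constraints added. Isolating common breakpoints and matching blocks of two partitions follow [9, 10]. The slot relaxation in Section 6 is due to Buchem, Rohwedder, Vredeveld, and Wiese [3], and its parity argument goes back to Eisenbrand and Shmonin [6]. Our lower bound perturbs a common base valuation, as in [16], and has geometrically growing levels, as in [11].

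### 1.2 Other Related Work

**Goods.** A $7/9$ fraction of the MMS is attainable for every $n$ [13], and no fraction above $20/21$ is attainable in general [7]. Every agent can also receive her maximin share for $n+O(\log^2n)$ bundles [9], improving on [8]. Exact allocations for two kinds of items are studied in [5]. For identical valuations, where existence is trivial, an additive error of $\varepsilon v^{\max}$ can be achieved in polynomial time [3].

**Chores and mixed manna.** Exact MMS allocations of chores may fail to exist [1], and the optimal ratio again tends to $1$ [17]. For mixtures of goods and chores, no positive ratio can be guaranteed [15], so additive error is a natural measure there.

### 1.3 Organization

Section 2 fixes notation, and Section 3 outlines the positive result. Section 4 handles instances with slack, Section 5 proves the flattening lemma, and Section 6 divides the remainder. Section 7 combines these steps to prove the following theorem.

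**Theorem 1.** *For every $\varepsilon>0$, there are $\delta>0$ and $n_0$ with the following property. Let $n\ge n_0$, and let each agent $i$ have a number $w_i>0$ with $v_i^{\max}\le w_i$ and $\mathrm{MMS}_i\le n^\delta w_i$. Then some allocation gives every agent $i$ at least $\mathrm{MMS}_i-\varepsilon w_i$.*

When $m\le n^{1+\delta}$, we may take $w_i=v_i^{\max}$. For arbitrary $m$, capping each good at $\mathrm{MMS}_i$ and taking $w_i=\mathrm{MMS}_i$ recovers the existence of $(1-\varepsilon)$-MMS allocations. Agents with zero share impose no requirement in either case. Theorem 1 is an existence result, and we do not optimize $\delta$. In particular, it does not improve the known multiplicative rate.

Section 8 proves the converse. Together, the two theorems give the main result.

**Theorem 2.** *For every $\delta\in(0,1]$, there is $\varepsilon>0$ such that, for all sufficiently large $n$, some instance with $n$ agents and at most $n^{1+\delta}$ goods has no allocation giving every agent $i$ at least $\mathrm{MMS}_i-\varepsilon v_i^{\max}$. The instance has two distinct valuations and $O(1/\delta)$ kinds of goods.*

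Appendix B extends the lower bound to chores and mixed manna. We prove the positive result only for goods.

## 2 Preliminaries

The agents are $[n]$ and the goods are $[m]$. Agent $i$ has values $v_i(g)\ge0$, and $v_i(S)=\sum_{g\in S}v_i(g)$. Her maximin share is
$$
\mathrm{MMS}_i=\max_{(B_1,\dots,B_n)}\ \min_{c\in[n]}v_i(B_c),
$$
where the maximum ranges over partitions of $[m]$. Unallocated goods can be handed out arbitrarily, so partial allocations suffice. We write $x^+=\max\{x,0\}$ and $v_i({>}t)=\sum_{g>t}v_i(g)$.

**Identical orderings.** If each agent's values are sorted into nonincreasing order, any allocation of the sorted instance can be converted into an allocation of the original instance with no loss to anyone [2]. We therefore identify goods with their positions in a common order.

**Conventions for Theorem 1.** Scale so that $w_i=1$, and let $\varepsilon=1/k$ for an integer $k\ge2$. We prove the theorem with loss $6\varepsilon$. Set
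$$
T=\lceil n^\delta\rceil,\qquad q=k(T+1).
$$
A *constant* depends only on $k$. A quantity is *small* if it is at most $T^c$ for a constant $c$. Only finitely many such bounds occur, and their exponents do not depend on $\delta$. We can thus fix $\delta$ so that all of them are at most $n^{1/10}$ for large $n$. We then take $n$ so large that $T$ exceeds $\log^3n$ and every constant that occurs.

The following normalization is proved in Appendix A.

**Lemma 3.** *We may assume that $m\le2n^2$, that $1\ge v_i(1)\ge\dots\ge v_i(m)$, and that each agent $i$ has a partition $P_i$ into $n$ bundles of value exactly $\tau_i$. Here $\tau_i\le T$, and $\tau_i$ is at least her original share minus $\varepsilon$.*

In particular, $v_i([m])=n\tau_i$ and $v_i(1)\le\tau_i$. Our goal is to give every agent $\tau_i-5\varepsilon$.

## 3 Proof Overview for the Positive Result

**Requests and prefix capacity.** A *request* is a multiset $R$ of positions, valued additively. Let $R(t)$ count its elements in $[t]$. If a family of requests has at most $t$ elements in every prefix $[t]$, we can *fill* it: sort all its elements and give the $j$-th one good $j$. Each element receives a good at or before its position. The filled request is therefore worth at least $v_i(R)$ to every agent $i$.

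With $v_i(m+1)=0$, summation by parts gives
$$
v_i(R)=\sum_{t=1}^m\bigl(v_i(t)-v_i(t+1)\bigr)R(t).\tag{1}
$$
For $f\in[0,1]$, the *sample* $S(f,h)$ is the set having $\lfloor f(t-h)^+\rfloor$ elements in each prefix $[t]$. By (1),
$$
f\,v_i({>}h)-v_i(h+1)\ \le\ v_i(S(f,h))\ \le\ f\,v_i({>}h).\tag{2}
$$

**A common head.** If agents attach substantial value to goods that they or others find individually negligible, there is enough slack to serve everyone. Otherwise, almost all value lies in a common prefix, and almost every bundle needs at most $q$ goods from it.

**A small remainder.** We cover nearly all of this prefix by at most $2k$ intervals. We then serve all but a small number $d$ of agents, using exactly as many goods from each interval as some $n-d$ bundles of a reference partition. By the flattening lemma, the owner of that partition can divide the remainder into $d$ good bundles. Many agents arrive at the same remainder.

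**Trading places.** Averaging gives one division of the remainder in which each part has many willing recipients. We arrange in advance that their requests contain a representative selection of the goods. Each unserved agent can then take an acceptable request from one of them, who takes a part of the remainder instead.

## 4 Rounding Requests and Finding a Common Head

A *weighted system* gives each agent a list of requests with nonnegative weights summing to at most $1$. The *load* of a set of positions is the weighted number of request elements in it. All our systems have at most $n^4$ weights, and each request has at most $m$ elements.

**Lemma 4 (Rounding).** *Fix a weighted system, at most $2k$ disjoint intervals, and a finite list of linear forms $\varphi_1,\varphi_2,\dots$ in the weights, with coefficients in $[0,1]$. The weights can be changed to $0$ or $1$, selecting at most one request per agent, so that:*

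1. *the load of no initial segment of any of the intervals increases;*
2. *each $\varphi_e$ changes by at most $8e+T$.*

*Proof.* Let $\lambda=\lceil\ln(n^4m)\rceil$. Integral weights are never changed. While the number $f$ of fractional weights exceeds $64k\lambda$, perform the following round.

Set $\omega=64k\lambda/f$. Decrease each fractional weight by $\omega$, stopping at zero, and call those that remain positive *free*. For an initial segment $I$, let $a(I)$ be the unweighted number of elements that free requests have in $I$. The load of $I$ has dropped by at least $\omega a(I)$.

For each interval and each $j\ge0$, mark the shortest initial segment with $a(I)\ge(1+\omega)^j$, if there is one. This marks at most $2k(1+2\lambda/\omega)\le f/8$ segments. Vary the free weights over all weighted systems that preserve the current loads of the marked segments and the first $\lfloor f/8\rfloor$ forms. Move to a vertex of this polytope.

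Suppose the vertex has $f'$ fractional weights. An agent whose weights sum to $1$ has either no fractional weight or at least two. Counting tight constraints gives $f'\le f/4+f'/2$, so $f'\le f/2$.

Every initial segment $I$ with $a(I)>0$ contains a marked segment $I'$ with $a(I)-a(I')\le\omega a(I)$. Moving to the vertex therefore raises its load by at most the amount it dropped.

After the last round, set the remaining fractional weights to zero. This last step, and each round in which $\varphi_e$ is preserved, changes $\varphi_e$ by at most $64k\lambda$. These changes total $O(\log^2n)\le T$. Once $\varphi_e$ is no longer preserved, fewer than $8e$ weights can still change. ∎

Let $h_i$ be the number of goods worth at least $\varepsilon$ to agent $i$.

**Lemma 5 (Slack or a common head).** *Either some allocation gives every agent $\tau_i-2\varepsilon$, or there is $h$ such that $h_i\ge h$ for at least $n/2$ agents and*
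$$
\sum_i v_i({>}h)\le2T^4n,\qquad\sum_i(h-h_i)^+\le2kT^4n.\tag{3}
$$

*Proof.* Put $V_{ab}=v_b({>}h_a)$. First suppose that $\sum_{a,b}V_{ab}\le T^4n^2$, and let $h$ be a median of the $h_i$. At least half of the agents $a$ satisfy $V_{ab}\ge v_b({>}h)$ for all $b$. At least half of the agents $b$ satisfy $V_{ab}\ge\varepsilon(h-h_a)^+$ for all $a$. This proves (3).

Now suppose that $\sum_{a,b}V_{ab}>T^4n^2$. For $B\in P_a$, let $f_B=v_a(B\setminus[h_a])/V_{aa}$, or $f_B=0$ if $V_{aa}=0$. Define the *base request*
$$
(B\cap[h_a])\ \cup\ S\bigl((1-\varepsilon/T)f_B,\,h_a\bigr).
$$
By (2), it is worth at least $\tau_a-2\varepsilon$. Together, the $n$ base requests of agent $a$ have at most $t-(\varepsilon/T)(t-h_a)^+$ elements in $[t]$.

For each pair $a,b$, agent $b$ can greedily form $\lfloor V_{ab}/(T+1)\rfloor\le n$ disjoint bundles of value at least $T$ from the goods after $h_a$. Give each of them weight $\varepsilon/(2Tn^2)$. Let $\rho_b\le1/2$ be the total weight of these extra requests of agent $b$, and give each of her base requests weight $(1-\rho_b)/n$.

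The extra requests put load at most $\sum_a\varepsilon(t-h_a)^+/(2Tn)$ on $[t]$, which is covered by the saving in the base requests. Hence the load of $[t]$ is at most $(1-\rho/n)t$, where
$$
\rho=\sum_b\rho_b\ge\frac{\varepsilon}{2T}\Bigl(\frac{T^4}{T+1}-1\Bigr)\ge4T.
$$
Apply Lemma 4 to the interval $[m]$, with $\varphi_1$ the total weight. At most $2T$ agents are left without a request. Give each of them $S(2/n,0)$, which is worth at least $2\tau_i-v_i(1)\ge\tau_i$. These requests add load at most $4Tt/n$ to $[t]$, so all requests can be filled. ∎

From now on, assume the second outcome. Call $[h]$ the *head* and the other goods the *tail*. Agent $a$ is *regular* if $h_a\ge h$ and $v_a({>}h)\le8T^4$. By (3), at least $n/4$ agents are regular. A regular agent values every head good at $\varepsilon$ or more, so $h\le kTn$.

## 5 Flattening a Valuation at One Scale

Set $\Lambda=T^{2k+9}$ and $y_j=\Lambda^j$. If an interval has length at least $y_{j+1}$, its *$j$-th window* consists of its positions numbered $y_j+1,\dots,y_{j+1}$. Given disjoint intervals in the head, let $v_a^{(j)}$ be obtained by lowering each good in their $j$-th windows to the value of the last good in its window.

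**Lemma 6 (Flattening).** *There is a constant $C$ with the following property. Fix a regular agent $a$, at most $2k$ disjoint intervals in the head, and any constant $j_{\max}$. For all but at most $C$ indices $j\in[j_{\max}]$, the goods have a partition into $n$ bundles, each containing at most $q$ head goods and worth at least $\tau_a-\varepsilon$ under $v_a^{(j)}$. The constant $C$ does not depend on $j_{\max}$.*

*Proof.* We omit the subscript $a$. It suffices to prove the value bound. Indeed, while a bundle is worth more than $T+1$, we can move one of its goods to a least valuable bundle, which is worth at most $T$. At the end, every bundle has at most $q$ head goods.

Start from $P$, and put $\eta=\varepsilon/(4k)$. For each interval, we will move only goods among its first $y_{j_{\max}+1}$ positions and goods from helper bundles reserved for it. These sets of goods are disjoint for different intervals, so their effects add. It thus suffices to treat one interval and show that, for all but a constant number of indices $j$, the moves and the flattening cost each bundle at most $2\eta$.

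Let $W_j$ be the $j$-th window, when it exists, and let $u_j$ be the value of the $y_j$-th good of the interval. The values in $W_j$ lie between $u_{j+1}$ and $u_j$. Call $j$ *steep* if $k\tau(u_j-u_{j+1})>\eta$. Each bundle of $P$ has at most $k\tau$ head goods, so no moves are needed unless $j$ is steep. There are at most $k\tau/\eta$ steep indices. Setting
$$
L=16k^3,\qquad\zeta=\eta/(4L),
$$
we may therefore assume $\tau\ge8L/\zeta$.

*Helpers.* Divide $[0,1]$ into $1/\zeta$ *bands* of length $\zeta$. All but a small number of bundles of $P$ avoid the first $y_{j_{\max}+1}$ positions of every interval and have value at least $\tau/2$ in the head. Each such bundle has at least $\zeta\tau/2$ head goods in one band, and at least $\zeta n/2$ bundles use the same band. Take a median of these goods' values in each of these bundles, and let $w\ge\varepsilon$ be a median of the medians.

This gives $\zeta n/4$ *high helpers*, each having at least $\zeta\tau/4$ goods in the band of $w$ with value at least $w$. It likewise gives $\zeta n/4$ *low helpers*, with value at most $w$. Note that $\zeta\tau/4\ge2L$. Each interval will use only a small number of helpers, so we can choose them disjointly.

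*An exchange rate.* Say that $j$ *belongs* to a band if $u_{j-1},u_j,u_{j+1}$ all lie in it. All but $2/\zeta$ indices belong to some band. Fix a band and a value $u\ge\varepsilon$ in it. Dirichlet's approximation theorem gives integers $1\le\alpha,\beta\le L$ with $|\alpha u-\beta w|\le\eta/2$. Consequently,

> $(*)$ any $\alpha$ values from this band and any $\beta$ values from the band of $w$ have sums differing by at most $\eta$.

Let $j$ belong to this band. Call a bundle *$j$-heavy* if it contains at least $\alpha$ goods of $W_j$. Flattening costs any other bundle at most $\alpha\zeta\le\eta$. There are two easy cases.

- *Fewer than $y_j/(2q^2)$ bundles are $j$-heavy.* They contain fewer than $y_j/(2q)$ goods of $W_j$, while $W_{j-1}$ meets at least $y_j/(2q)$ bundles. Swap each of these goods with a good of $W_{j-1}$, using each bundle at most once as a partner. The heavy bundles replace their window goods by goods that are no worse. Acting as a partner costs at most $\zeta$.
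- *We have $\alpha u_j\le\beta w$.* Each heavy bundle repeatedly gives $\alpha$ goods of $W_j$ to a fresh high helper and takes $\beta$ goods of value at least $w$ from the band of $w$. It loses nothing in these exchanges and stops with fewer than $\alpha$ window goods. By $(*)$, each helper loses at most $\eta$, even after flattening.

*The remaining indices.* Call an index of the band *hard* if it is steep and falls in neither case. Put $K=8Lk/(\eta\zeta)$. We show that all but $K+2$ hard indices can be handled. Assume there are more than $K$. Let $j^*$ be the largest, and let $j^\circ$ be the hard index for which $[j^\circ,j^*)$ contains exactly $K$ hard indices. Since $\alpha u_{j^*}>\beta w$,
$$
\alpha u_{j^\circ}-\beta w\ \ge\ u_{j^\circ}-u_{j^*}\ \ge\ \frac{K\eta}{k\tau}.
$$
Consider the following cyclic exchange. A low helper gives $\beta$ goods of value at most $w$, from the band of $w$, to a $j^*$-heavy bundle. That bundle gives one good of $W_{j^*}$ to each of $\alpha$ partners. Each partner gives a good of $W_{j^\circ-1}$ to the helper. The heavy bundle loses at most $\eta$, each partner loses at most $\zeta$, and the helper gains at least $K\eta/(k\tau)$.

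A helper can take part in $\lfloor\zeta\tau/(4L)\rfloor\ge\zeta\tau/(8L)$ exchanges, gaining at least $1$ in total. Do this for $y_{j^\circ-1}$ helpers, using each bundle at most once as a heavy bundle and at most once as a partner. We need at most $Ty_{j^\circ-1}$ heavy bundles and $LTy_{j^\circ-1}$ partners. At least $y_{j^*}/(2q^2)$ and $y_{j^\circ}/(2q)$ are available, respectively, which suffices because $\Lambda\ge T^4$.

Each of these helpers can now release one newly acquired good, worth at least $\varepsilon$. If $j\le j^\circ-2$ is hard, then $|W_j|\le y_{j^\circ-1}$. For each good of $W_j$, give its owner one released good. This pays for flattening $W_j$.

At most $K+2$ hard indices are at least $j^\circ-1$. Summing over bands and intervals gives the constant $C$. ∎

We next choose the intervals. The *level* of a good $t$ for agent $i$ is $\lfloor kv_i(t)\rfloor$. Position $t<m$ is a *breakpoint* of $i$ if $t$ and $t+1$ have different levels. Each agent has at most $k$ breakpoints. An interval is *crowded* if more than half of the agents have a breakpoint in it.

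**Lemma 7 (Lanes).** *There are a small integer $y\ge\Lambda$ and disjoint intervals $I_1,\dots,I_r$ in the head, called lanes, with $r\le2k$ and the following properties. Put $Y=\Lambda y$. Each lane $I_s$ has a $(Y-y)$-th position, denoted $e_s$, and:*

1. *the set $Z$ of head goods outside the lanes has size at most $4ky$;*
2. *no interval of length at most $Y$ inside a lane is crowded;*
3. *at least $n/8$ regular agents $a$ have a reference partition: a partition of the goods into $n$ bundles, each containing at most $q$ head goods and worth at least $\tau_a-\varepsilon$ when every good of $I_s$ is valued at $v_a(e_s)$.*

*Proof.* Let $N_j$ be the maximum number of disjoint crowded intervals of length at most $y_j$ in the head. This sequence is nondecreasing and less than $2k$. Put $J=2C+2k$. Some $1\le j_0\le2kJ$ satisfies $N_{j_0}=N_{j_0+J}$. Remove a maximum family for $j_0$ from the head. At most $2k$ gaps remain, and they contain no crowded interval of length at most $y_{j_0+J}$.

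Among the indices $j_0\le j<j_0+J$, discard those for which some gap has length strictly between $y_j$ and $y_{j+1}$. At least $2C$ indices remain. By Lemma 6 applied to the gaps, one of them works for at least half of the regular agents. Fix this $j$ and set $y=y_j$.

Form the lanes by deleting the first $y$ positions from each gap of length at least $Y$. Every other gap has length at most $y$. This gives the first two properties. The third holds because $v_a^{(j)}\le v_a(e_s)$ throughout $I_s$. ∎

## 6 A Remainder Acceptable to Many Agents

We first record a rounding fact. Its role is to keep the errors of the different levels from adding up.

**Lemma 8.** *Let $\mathcal P$ be a polytope whose edges are all parallel to differences of two unit vectors, and on which each coordinate varies by at most $\varepsilon$. Partition the coordinates into groups. For every $x\in\mathcal P$, some vertex has every group sum within $2\varepsilon$ of the corresponding sum for $x$.*

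*Proof.* Suppose the smallest face containing the current point has dimension $D\ge1$. Its direction space is spanned by $D$ edge directions, so at most $2D$ coordinates are nonconstant on it. Fewer than $D$ groups contain three or more of these coordinates. We can therefore move to a smaller face while preserving the sums of all such groups. Repeat until a vertex is reached. A group sum changes only after all but two of its coordinates have become fixed. ∎

**Lemma 9 (Averaging).** *Let $d$ and $H$ be small positive integers, let $M$ be a multiset of positions, and let $G$ be a nonempty set of agents. Suppose each $a\in G$ has $v_a(M)\le H$ and can split $M$ into $d$ requests worth at least $\tau_a-2\varepsilon$ each. Then $M$ has a split $M_1,\dots,M_d$ such that, for every $c$, at least $|G|/H'$ agents $a\in G$ satisfy $v_a(M_c)\ge\tau_a-5\varepsilon$. Here $H'$ is small.*

*Proof.* Fix $a\in G$. Consider fractional splits of $M$ in which every part $c$ is worth at least $\tau_a-2\varepsilon$ and has an integral vector $z_c\in\mathbb Z^k$ of total amounts from levels $1,\dots,k$. Choose one minimizing $\sum_c\|z_c\|_2^2$.

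Two different vectors cannot be congruent modulo $2$, since averaging their parts would decrease this sum. Hence at most $2^k$ different vectors occur. Their entries are at most $kH$, so the sorted list $z_1,\dots,z_d$ has at most
$$
\bigl((kH+1)^k(d+1)\bigr)^{2^k}
$$
possibilities. This number is small. Let $G'$ be a largest group of agents with the same list.

The list determines the sizes of the levels. Since the order is common, all agents in $G'$ put the same elements of $M$ in each level. Add dummy elements of value zero to level $0$, and distribute them fractionally so that every part has amount exactly $|M|$ in that level. Give each part one *slot* for every unit of every level that it holds. The slots are the same for all agents in $G'$.

A placement of the elements into slots of their levels gives a vector of slot values. Let $\mathcal P(v)$ be the convex hull of these vectors under valuation $v$. It is a product of permutohedra, one per level, so its edges are parallel to differences of two unit vectors [18]. By Rado's theorem [19], it has the following description. In each level, any $j$ coordinates sum to at most the $j$ largest values in that level, with equality for the whole level.

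Spread each part of agent $a$'s fractional split evenly over its slots in each level. This gives a point $x^a\in\mathcal P(v_a)$. Let $\bar v$ and $\bar\tau$ be the averages of $v_a$ and $\tau_a$ over $G'$. The same $j$ elements are the largest for every agent. Averaging the defining inequalities therefore shows that the average of the $x^a$ lies in $\mathcal P(\bar v)$.

At this point, the slots of each part sum to at least $\bar\tau-2\varepsilon$. Also, $\bar v$ varies by at most $\varepsilon$ on each level. Lemma 8 yields an integral split with $\bar v(M_c)\ge\bar\tau-4\varepsilon$ for all $c$.

Thus $v_a(M_c)-\tau_a$ has average at least $-4\varepsilon$ over $G'$ and never exceeds $H$. It is at least $-5\varepsilon$ for a fraction at least $\varepsilon/(H+5\varepsilon)$ of $G'$. ∎

## 7 Rounding While Reserving the Remainder

**Agents who depend on the tail.** Call $i$ a *tail agent* if $v_i({>}h)>\varepsilon n$. By (3), there are at most $2kT^4$ of them. Reserve the set $Q=S(1/\lceil\sqrt n\rceil,h)$. By (2), every tail agent values $Q$ at $\Omega(\sqrt n)$, so round robin on $Q$ gives each of them at least $T$. Again by (2), every regular agent values $Q$ at most $\varepsilon$.

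**Possible remainders.** A *signature* is an integer vector $\sigma=(d,D_1,\dots,D_r)$ with $1\le d\le Y$ and $0\le D_s\le Y$. The number $\Sigma$ of signatures is small. Let $M_\sigma$ consist of $Z$, the tail without $Q$, and $D_s$ copies of $e_s$ for each $s$.

A regular agent $a$ *supports* $\sigma$ if she can split $M_\sigma$ into $d$ requests worth at least $\tau_a-2\varepsilon$ each. Call $\sigma$ *popular* if at least $n/(8\Sigma)$ agents support it.

Every regular agent has small total value for $M_\sigma$. For each popular signature, Lemma 9 therefore gives a split $M_{\sigma,1},\dots,M_{\sigma,d}$ and sets $G_{\sigma,c}$ of regular agents with
$$
|G_{\sigma,c}|\ge n^{9/10},\qquad v_a(M_{\sigma,c})\ge\tau_a-5\varepsilon\quad\text{for all }a\in G_{\sigma,c}.\tag{4}
$$
Fix all these splits and sets before rounding.

**The weighted system.** For $B\in P_i$, put $B'=B\cap[\min\{h,h_i\}]$. Then $|B'|\le q$. Keep $B'$ if it avoids $Z$ and $v_i(B')\ge\tau_i-\varepsilon$. Agent $i$ discards at most
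$$
|Z|+k\,v_i({>}h)+(h-h_i)^+
$$
bundles. The number of head goods missing from her kept bundles is at most $q$ times this number plus $(h-h_i)^+$. By (3) and Lemma 7, both numbers are at most $T^2y$ on average over all agents. They are also at most $T^2y$ for every regular agent.

To *postpone* a good, agent $i$ replaces it by the last position in the same lane that has the same level for her. For each kept $B'$ and each $g\in B'$, give weight $\varepsilon/(qn)$ to the request obtained by postponing $g$. Give $B'$ itself the weight needed to bring the total for this bundle to $1/n$. Every request of agent $i$ is worth at least $\tau_i-2\varepsilon$.

**Lemma 10.** *There is a set $X$ of agents, each with a request $R_i$ from her list, such that the following hold.*

1. *An initial segment of $I_s$ of length $x$ has load at most $x$. If it contains $e_s$ and is not the whole lane, its load is at most $x-Y/T^2$.*
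2. *If $\ell_s$ is the load of $I_s$, then $(n-|X|)+\sum_s(|I_s|-\ell_s)\le T^3y$.*
3. *For every set $G=G_{\sigma,c}$, every $X'\subseteq X$ with $|X\setminus X'|\le Y$, and every $t\le h$,*
$$
\sum_{a\in G\cap X'}R_a(t)\ge|G|\,(t/n-3\varepsilon).
$$

*Proof.* The weighted system satisfies the first bound in property 1, because each agent's bundles are disjoint and postponement moves elements to the right within a lane.

For the second bound, consider the last $Y-y$ positions of the segment. By Lemma 7, at least $n/2$ agents have no breakpoint among them. For each such agent, each of these goods is either absent from her kept bundles or is postponed beyond the segment with weight $\varepsilon/(qn)$. The resulting saving is at least $(Y-y)\varepsilon/(2q)\ge Y/T^2$.

Apply Lemma 4 to the lanes, which preserves property 1. Let the first $r+1$ forms be the total weight and the lane loads divided by $q$. Each changes by at most $2T$. Every term in property 2 is therefore at most $T^2y+2Tq$, which proves that property.

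After these, list one form for each set $G=G_{\sigma,c}$ and each multiple $t'\le h$ of $\lceil\varepsilon n\rceil$: the load that $G$ puts on $[t']$, divided by $q$. The number of these forms is small, so each changes by a small amount.

Given $t\le h$, let $t'$ be the largest such multiple with $t'\le t$. Before rounding, each regular agent puts load at least
$$
\frac{t'-T^2y}{n}-\varepsilon\ \ge\ \frac tn-2\varepsilon-o(1)
$$
on $[t']$. Rounding and deleting at most $Y$ agents reduce the total for $G$ by a small amount. Since $|G|\ge n^{9/10}$, property 3 follows. ∎

We now make the lane counts agree exactly with part of a reference partition. The Steinitz lemma [12] states that vectors in $\mathbb R^D$ with sum zero and $\ell_\infty$-norm at most $q$ can be ordered so that all partial sums have norm at most $Dq$. For integer vectors, a repeated partial sum splits the family into two zero-sum families. Hence the family can be partitioned into zero-sum groups of size at most $(2Dq+1)^D$.

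**Lemma 11.** *Either $X=[n]$ and its requests can be filled, or there are a popular signature $\sigma=(d,D_1,\dots,D_r)$ and a set $X'\subseteq X$ of size $n-d$ whose requests can be filled together with $M_\sigma$.*

*Proof.* If $X=[n]$, property 1 of Lemma 10 gives the first outcome. Otherwise, fix an agent $a$ with a reference partition.

Represent each request $R_i$, and each reference bundle, by the vector in $\mathbb Z^{r+1}$ consisting of a $1$ followed by its lane counts. Take the request vectors and the negatives of the bundle vectors. By property 2, adding at most $T^3y$ unit vectors makes their sum zero. Partition them into zero-sum groups of size at most
$$
\bigl(2(r+1)q+1\bigr)^{r+1}\le T^{2k+2},
$$
and discard the groups containing an added vector.

What remains is a set $X_a$ of $n-d$ requests and a set of $n-d$ reference bundles with the same total lane counts, where $1\le d\le T^{2k+5}y$. Let $D_s$ be the number of goods from $I_s$ in the other $d$ reference bundles. Then
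$$
D_s\le qd\le T^{2k+7}y=Y/T^2.
$$
Let $\sigma$ be the resulting signature.

Agent $a$ supports $\sigma$. In her $d$ remaining bundles, replace each good of $I_s$ by a copy of $e_s$ and delete the goods of $Q$. By Lemma 7, each resulting request is worth at least $\tau_a-2\varepsilon$. Distribute any other elements of $M_\sigma$ arbitrarily.

Moreover, the requests of $X_a$ can be filled together with $M_\sigma$. Their combined load on a whole lane is exactly its size. On a proper initial segment containing $e_s$, the saving $Y/T^2$ pays for the $D_s$ copies. Shorter segments receive no extra load, and every position outside the lanes is requested at most once.

At least $n/8$ agents have reference partitions. Some signature is therefore produced by at least $n/(8\Sigma)$ of them and is popular. Take $X'=X_a$ for any agent producing it. ∎

We can now prove the positive result.

**Theorem 1 (restated).** *For every $\varepsilon>0$, there are $\delta>0$ and $n_0$ such that, if $n\ge n_0$, $v_i^{\max}\le w_i$, and $\mathrm{MMS}_i\le n^\delta w_i$ for all $i$, then some allocation gives every agent at least $\mathrm{MMS}_i-\varepsilon w_i$.*

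*Proof.* Use the conventions of Section 2. The first outcomes of Lemmas 5 and 11 give every agent $\tau_i-2\varepsilon$. Otherwise, take $\sigma$ and $X'$ from Lemma 11, and let $i_1,\dots,i_d$ be the agents outside $X'$. Serve the tail agents among them from $Q$.

Consider any other agent $i=i_c$, and write $G=G_{\sigma,c}$. She values the head at least $n(\tau_i-\varepsilon)$. Apply (1) to her valuation with the tail set to zero. Property 3 of Lemma 10 gives
$$
\sum_{a\in G\cap X'}v_i(R_a)\ge|G|\Bigl(\frac{v_i([h])}{n}-3\varepsilon\Bigr)\ge|G|(\tau_i-4\varepsilon).
$$
If $\tau_i\le5\varepsilon$, she needs nothing. Otherwise, since each term is at most $q$, at least $\varepsilon|G|/q>d$ of these requests are worth at least $\tau_i-5\varepsilon$ to her.

We can thus choose distinct agents $a_c\in G_{\sigma,c}\cap X'$ holding such requests. Give $R_{a_c}$ to $i_c$, and give $M_{\sigma,c}$ to $a_c$. By (4), every agent now has value at least $\tau_i-5\varepsilon$. All requests can be filled by Lemma 11. The set $Q$ causes no conflict, because its positions lie outside the lanes and are not otherwise requested.

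By Lemma 3, the loss in the original instance is at most $6\varepsilon w_i$. Rescaling $\varepsilon$ completes the proof. ∎

## 8 A Constant Loss with Polynomially Many Goods per Agent

Fix $\delta\in(0,1]$ and let $\ell=\lfloor1/\delta\rfloor+1$. The agents are split as evenly as possible into types $0$ and $1$. Choose distinct primes $p_{j,\theta}$ for $j\in[\ell]$ and $\theta\in\{0,1\}$, and let $N$ be their product. Set
$$
\beta=\frac1{100\ell N^2},\qquad b_j=\beta^j\ \ (j\in[\ell]),\qquad b_{\ell+1}=0,\qquad\gamma=\beta^{\ell+1}.
$$
For all sufficiently large $n$, there is a multiple $s$ of $2N$ with $1.3s^\ell\le n\le1.5s^\ell$. Put $W=(s+1)N$.

**The goods.** The value of a good is a common integer *base* plus an *adjustment*. In the table, $j$ ranges over $[\ell]$ and $\theta$ over $\{0,1\}$.

| Good | Copies | Base | Adjustment |
|---|---|---|---|
| root key | $1$ | $N$ | $-\frac12-b_1$ for both types |
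| level-$j$ key | $s^j$ | $N-N/p_{j,0}-N/p_{j,1}$ | $-\frac12$ for both types |
| token $S_{j,\theta}$ | $s^j$ | $N/p_{j,\theta}$ | $+b_j/s$ for type $\theta$, and $0$ for the other |
| token $F_{j,\theta}$ | $s^j$ | $N/p_{j,\theta}$ | $-b_{j+1}$ for type $\theta$, and $-\frac1{4N}$ for the other |
| coin | enough to make the total base $nW$ | $N$ | $0$ |

All bases are positive integers, and all values lie in $(0,N]$. The next proof also shows that the number of coins is a nonnegative integer.

**Lemma 12.** *Every agent has maximin share at least $W-\frac12$.*

*Proof.* An agent of type $\theta$ forms the following bundles.

- The root key receives all $s$ tokens $S_{1,\theta}$.
- Each level-$j$ key receives one $F_{j,\theta}$, one $S_{j,1-\theta}$, and, if $j<\ell$, also $s$ tokens $S_{j+1,\theta}$.
- For each $j$, the tokens $F_{j,1-\theta}$ are placed in groups of $2N$.

This uses all goods except the coins. Every bundle has adjustment exactly $-\frac12$, and its base is a multiple of $N$ not exceeding $W$. Since $N\ge6$, the number of bundles is at most $\frac{13}{12}\sum_{j=0}^\ell s^j\le n$. Add empty bundles to reach $n$, and fill every bundle with coins to base $W$. ∎

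**Lemma 13.** *Every allocation gives some agent less than $W-\frac12-\gamma$.*

*Proof.* Suppose not. Call positive adjustments *bonuses*. A bundle of base at most $W$ has at most $2Ns$ goods, so its bonuses total at most $2N\beta$. We have
$$
2N\beta+\gamma<\frac1{4N}.\tag{5}
$$
Thus no bundle has base at most $W-1$. The total base is $nW$, so every bundle has base exactly $W$, and its adjustment for its owner is at least $-\frac12-\gamma$. By (5), every bundle has at most one key. Also by (5), a bundle containing both a key and some $F_{j,\theta}$ belongs to an agent of type $\theta$.

A bundle with a level-$j$ key must contain $S_{j,\theta}$ or $F_{j,\theta}$, for each $\theta$. Indeed, $p_{j,\theta}$ divides $W$, but it does not divide the base of this key. It divides the bases of all remaining kinds of goods except those two tokens.

Let $\theta$ be the type of the owner of the root key, and let $\mathcal B_0$ consist of her bundle. For $j\ge1$, let $\mathcal B_j$ be the set of bundles containing a level-$j$ key and a token $F_{j,\theta}$. All these bundles belong to agents of type $\theta$. Write $|\mathcal B_j|=x_js^j$, so that $x_0=1$ and $x_j\le1$.

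Fix $j<\ell$. Each bundle in $\mathcal B_j$ needs bonuses totaling at least $b_{j+1}-\gamma\ge(1-\beta)b_{j+1}$. Tokens from levels above $j+1$ contribute at most $2N\beta b_{j+1}$ per bundle. Tokens from levels at most $j$ contribute, over all bundles together, at most
$$
2s^{j-1}\le N\beta b_{j+1}s^j
$$
for large $s$. The rest must come from tokens $S_{j+1,\theta}$, each contributing $b_{j+1}/s$. Hence the bundles of $\mathcal B_j$ contain at least $(x_j-4N\beta)s^{j+1}$ of these tokens.

These bundles contain no level-$(j+1)$ key. There are equally many such keys and tokens, so at least $(x_j-4N\beta)s^{j+1}$ of those keys are without an $S_{j+1,\theta}$. Each of them must be accompanied by an $F_{j+1,\theta}$. Therefore
$$
x_{j+1}\ge x_j-4N\beta.
$$
It follows that $x_\ell\ge1-4N\ell\beta>0.9$. But there are at most $\lceil n/2\rceil<0.8s^\ell$ agents of type $\theta$, a contradiction. ∎

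**Theorem 2 (restated).** *For every $\delta\in(0,1]$, there is $\varepsilon>0$ such that $\Delta(n,\lfloor n^{1+\delta}\rfloor)>\varepsilon$ for all large $n$, even with two distinct valuations and $O(1/\delta)$ kinds of goods.*

*Proof.* The instance has $5\ell+2$ kinds of goods. It has at most $nW\le2Nn^{1+1/\ell}\le n^{1+\delta}$ goods for large $n$. By Lemmas 12 and 13, every allocation leaves some agent more than $\gamma$ below her share. All values are at most $N$, so $\varepsilon=\gamma/N$ works. ∎

## AI Disclosure

This paper was produced by an AI system. Its proofs have not been checked by a human reader or a proof assistant.

## References

[1] H. Aziz, G. Rauchecker, G. Schryen, and T. Walsh. Algorithms for max-min share fair allocation of indivisible chores. *AAAI*, 2017.

[2] S. Bouveret and M. Lemaître. Characterizing conflicts in fair division of indivisible goods using a scale of criteria. *Autonomous Agents and Multi-Agent Systems*, 2016.

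[3] M. Buchem, L. Rohwedder, T. Vredeveld, and A. Wiese. Additive approximation schemes for load balancing problems. *ICALP*, 2021.

[4] E. Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. *Journal of Political Economy*, 2011.

[5] Y. Chen, K. J. Wong, and X. Zhang. Maximin share allocations for two types of items. arXiv:2610.19099, 2026.

[6] F. Eisenbrand and G. Shmonin. Carathéodory bounds for integer cones. *Operations Research Letters*, 2006.

[7] T. Ezra and T. Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085, 2026.

[8] T. Ezra and T. Garbuz. Fair share allocations for almost all agents. arXiv:2609.33234, 2026.

[9] U. Feige and V. Grinberg. Almost-MMS allocations with small agent redundancy. arXiv:2611.05360, 2026.

[10] U. Feige and V. Grinberg. Approximate MMS allocations for large number of agents. arXiv:2611.33051, 2026.

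[11] U. Feige and V. Grinberg. Asymptotic inapproximability bounds for MMS allocations. arXiv:2612.06238, 2026.

[12] V. S. Grinberg and S. V. Sevast'yanov. Value of the Steinitz constant. *Functional Analysis and Its Applications*, 1980.

[13] X. Huang and S. Zhou. An FPTAS for 7/9-approximation to maximin share allocations. arXiv:2511.13056, 2025.

[14] N. Karmarkar and R. M. Karp. An efficient approximation scheme for the one-dimensional bin-packing problem. *FOCS*, 1982.

[15] R. Kulkarni, R. Mehta, and S. Taki. Indivisible mixed manna: On the computability of MMS + PO allocations. *EC*, 2021.

[16] D. Kurokawa, A. D. Procaccia, and J. Wang. Fair enough: Guaranteeing approximate maximin shares. *Journal of the ACM*, 2018.

[17] Z. Lin, S. Liu, B. Tao, X. Wu, and Y. Zhang. $(1-\varepsilon)$-MMS allocations. arXiv:2611.33052, 2026.

[18] A. Postnikov. Permutohedra, associahedra, and beyond. *International Mathematics Research Notices*, 2009.

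[19] R. Rado. An inequality. *Journal of the London Mathematical Society*, 1952.

[20] Y. Zhang. Exact MMS allocations under personalized bivalued valuations: Goods and chores. arXiv preprint, August 2026.

## Appendix A: Normalization

*Proof of Lemma 3.* Write $\mu_i\le T$ for the original share. Lower the values within each bundle of an MMS partition until it is worth exactly $\mu_i$, and then sort. Every good after position $n^2$ is now worth at most $T/n$ to every agent.

Deal these goods in cyclic order into $n^2$ bags. For each agent, the bag values differ by at most $T/n$ and average at most $T/n$. Thus each bag is worth at most $2T/n\le\varepsilon$.

Set $\tau_i=(\mu_i-\varepsilon)^+$. Rebuild agent $i$'s bundles one at a time, keeping their goods in $[n^2]$ and adding bags until their value reaches $\tau_i$. No bundle exceeds value $\mu_i$, so none uses more value in bags than it originally had after position $n^2$. The bags therefore suffice. Distribute the unused bags arbitrarily.

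Treat the bags as single goods, lower values until every bundle is worth exactly $\tau_i$, and sort again. Restoring values, opening bags, and undoing the sorting cannot decrease any agent's utility. ∎

## Appendix B: Chores and Mixed Manna

**Chores.** Theorem 2 also holds for chores, with loss measured as cost above the minimax share. In Section 8, let each cost be the base minus the adjustment. All costs lie in $(0,N+1]$, and Lemma 12 shows that every minimax share is at most $W+\frac12$.

A bundle of base at least $W+1$ costs at least
$$
(W+1)(1-\beta/s)\ge W+1-2N\beta>W+\tfrac12+\gamma.
$$
Hence, if every agent has cost at most $W+\frac12+\gamma$, all bases equal $W$ and all adjustments are at least $-\frac12-\gamma$. The proof of Lemma 13 rules this out.

**Mixed manna.** When values of both signs are allowed and all items must be allocated, a constant loss already occurs with $O(n)$ items. Take $\ell=1$, so that we may choose $N=6$, and replace $W$ by $36$. Add $s$ items with base $-N$ and adjustment zero, and choose the coins so that the total base is again $nW$. There are $O(n)$ items, each of absolute value at most $6$.

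Lemma 12 holds after placing all the new items with the root key. Lemma 13 used positivity of the bases only to bound bonuses, and now all bonuses together total $\beta$ for each agent. Its proof therefore applies, and some agent falls more than $\gamma$ below her maximin share.
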